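# Null tachyons from RG flows: exact solution and no-ghost theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the worldsheet theory of the null tachyon built from an arbitrary 2d renormalization group flow. At fixed nonzero light-cone momentum it separates into a free null pair with $c=26$ and the flowing theory on a compactified Milne universe. From the locality, unitarity and stress tensor Ward identities of the flowing theory, we prove that the solution is a local conformal theory, and that its BRST cohomology has positive norm and consists of the zero-momentum Milne states. Conversely, every conformal theory with the same null structure has this form. No expansion in $\alpha'$ or in the couplings is used.

## 1. Introduction

Closed string tachyon condensation has long been expected to imitate a renormalization group (RG) flow on the worldsheet. For a tachyon that depends on time, this is in general accurate only at large dilaton gradient [2]. It works better for a tachyon that depends on a null coordinate $X^+$. Tseytlin showed this for sigma models, order by order in perturbation theory [3], and Hellerman and Swanson found examples that are one-loop exact [4]. Adams, Lawrence and Swanson [1] then argued that every RG flow gives an exact conformal field theory (CFT) of this kind, with dilaton $\gamma X^-+\tilde\Phi(X^+)$ and with $X^+$ playing the part of the scale.

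The argument of [1] concerns beta functions. It relies on a heuristic claim that fluctuations of $X^+$ add no divergences, and it leaves one identity between beta functions unproved. It also does not produce the operators or states of the CFT, so it cannot tell whether the string has states of negative norm. The no-ghost theorems available for linear dilaton backgrounds [5–7] do not apply, because they need the timelike field to be decoupled from the transverse theory.

Here we solve the model. Let $\mathcal Q$ be the quantum field theory whose flow is being lifted, and fix the light-cone momentum $p^+\neq0$. We assume that $\mathcal Q$ is a unitary local theory with a stress tensor on one flat spacetime, the Milne cylinder with expansion rate $H=-p^+/\gamma$. The precise assumptions are (Q1)–(Q3) in §3. The theory need not have a Lagrangian, a small coupling or an ultraviolet fixed point. We prove the following.

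- The null tachyon has an explicit operator solution, eq. (3.12). Its fields commute at spacelike separation (§4) and are covariant under two commuting Virasoro algebras with $c=26$ (§5).
- The relative BRST cohomology is isometric to the space of states of $\mathcal Q$ on the Milne cylinder with zero spatial momentum. In particular, there are no ghosts (§6).
- Every local conformal theory in which $X^\pm$ have the same null structure is of this form (§7).

We also derive the identity left open in [1] (§2).

Several ingredients come from earlier work. The model is flat Jackiw–Teitelboim (JT) gravity, which was coupled to general matter in [9] and treated as a string with conformal matter in [7]. The passage to flat coordinates was used in [4] to solve the classical massive scalar on a noncompact worldsheet, and in [10] to quantize dilaton gravity with massless scalars. It also underlies the DDF operators [11] and the dressing time of [12]. For de Sitter JT gravity, Held and Maxfield [13] found a Hilbert space of zero-momentum matter states like ours. What we add is the covariant conformal gauge theory for interacting, non-conformal matter: a local operator $\partial X^-$, the Virasoro generators, their cohomology, and the converse.

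All of this concerns a single free bosonic string. We construct $\partial_aX^-$ but not the zero mode of $X^-$, which would change $p^+$, and we make no claim about corrections in $g_s$.

## 2. The worldsheet action

The model of [1] couples a CFT $\mathcal C$ to two null fields through the Euclidean action

$$
S=S_{\mathcal C}+\frac1{4\pi}\int\!\sqrt g\,\Big[-\frac2{\alpha'}\,\partial X^+\!\cdot\partial X^-+(\gamma X^-+\tilde\Phi)R\Big]+\int\!\sqrt g\,u^a\mathcal O_a .\tag{2.1}
$$

Here $\gamma\ne0$, and $\tilde\Phi$ and $u^a$ depend on $X^+$. Set $\rho=-X^+/(\gamma\alpha')$. The $X^-$ equation is $\nabla^2\rho=R/2$, which says that the metric $e^{2\rho}g$ is flat. We take $u^a(\rho)$ to be an RG trajectory, with $\rho$ increasing toward the infrared. (Our signs and numerical factors follow from (2.1), and a few differ from those printed in [1].)

Let $W[g,\rho]$ be the logarithm of the partition function of $\mathcal C$ with the position-dependent couplings $u^a(\rho)$. Osborn's local RG equation [8], restricted to the trajectory, states that under $\delta g=2\omega g$, $\delta\rho=-\omega$,

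$$
\delta_\omega W=\frac1{24\pi}\int\!\sqrt g\,\big[\omega A_1R+\omega A_2(\partial\rho)^2+A_3\,\partial\omega\cdot\partial\rho\big].\tag{2.2}
$$

The $A_i$ are functions of $\rho$, and at a fixed point $A_1$ is the central charge. This is the standard form for a parity-invariant flow out of a CFT whose only operator of dimension zero is the identity. In other cases we take (2.7) below as the definition of the model.

Two such variations commute. Using $\delta(\sqrt gR)=-2\sqrt g\,\nabla^2\omega$, their commutator is proportional to
$$\int\!\sqrt g\,(2A_1'-2A_2+A_3')(\omega_2\partial\omega_1-\omega_1\partial\omega_2)\cdot\partial\rho .$$
This gives Osborn's consistency condition,

$$
A_2=A_1'+\tfrac12A_3' .\tag{2.3}
$$

Now integrate the last term of (2.2) by parts, and use $\nabla^2\rho=R/2$ and (2.3):

$$
\delta_\omega W=\frac1{24\pi}\int\!\sqrt g\;\omega\,\big[c\,R+c'(\partial\rho)^2\big],\qquad c=A_1-\tfrac12A_3 .\tag{2.4}
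$$

In [1] these terms appear in the combination $\beta^{q,\Phi}R+\beta^q_{++}(\partial X^+)^2/\alpha'$, with $\beta^{q,\Phi}=(c-24)/6$ and $\beta^{q,a}=2\,du^a/d\rho$. Therefore

$$
\beta^q_{++}=\frac{c'}{6\gamma^2\alpha'}=\frac{\beta^{q,a}\partial_ac}{12\gamma^2\alpha'} .\tag{2.5}
$$

This is the identity for which [1] asked for a direct proof.

Condition (2.3) also lets us integrate (2.2). With $W_{\mathcal Q}[g]=W[g,0]$,

$$
W[g,\rho]=W_{\mathcal Q}[e^{2\rho}g]-\frac1{24\pi}\int\!\sqrt g\,\Big[R\int_0^\rho\!A_1+\big(A_1+\tfrac12A_3\big)(\partial\rho)^2\Big],\tag{2.6}
$$

because the two sides have the same variation and agree at $\rho=0$. Choose $\tilde\Phi'(\rho)=(24-c)/12$, and define
$$\varphi=\gamma X^-+\frac1{12}\int_0^\rho\big(A_1+\tfrac12A_3\big).$$
Up to a constant in the dilaton, the action becomes

$$
S=\frac1{4\pi}\int\!\sqrt g\,\big[2\,\partial\rho\cdot\partial\varphi+(\varphi+2\rho)R\big]+S_{\mathcal Q}[e^{2\rho}g].\tag{2.7}
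$$

Thus the null tachyon is a free linear dilaton pair together with the theory $\mathcal Q$, at fixed couplings, in the metric $e^{2\rho}g$. This is the compensator form of an RG flow [14], with a dynamical compensator. We have used the path integral only to identify the model. The operator statements below do not depend on it.

## 3. Solving for $X^-$

We now work on the flat Lorentzian cylinder. Its points $w$ have null coordinates $w^\pm=\tau\pm\sigma$, and $\partial_\pm=\frac12(\partial_\tau\pm\partial_\sigma)$. Let $\hat T_{ab}$ be $2\pi$ times the stress tensor of $\mathcal Q$ in the metric $-e^{2\rho}dw^+dw^-$. The action (2.7) gives

$$
\partial_+\partial_-\rho=0,\qquad \partial_+\partial_-\varphi=-\hat T_{+-},\qquad i[\partial_\pm\varphi(w),\rho(w')]=\pi\,\delta(w^\pm-w'^\pm),\tag{3.1}
$$

and the total stress tensor

$$
T^{\rm tot}_{\pm\pm}=2:\!\partial_\pm\rho\,\partial_\pm\varphi\!:-\,\partial_\pm^2(\varphi+2\rho)+\hat T_{\pm\pm}-\tfrac1{12}.\tag{3.2}
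$$

Delta functions are periodic, and the constant is the Casimir energy of two free fields. The modes of $\rho$ commute with each other and with the fields of $\mathcal Q$. We write

$$
2\rho=\ell(w^+)+\bar\ell(w^-),\qquad \ell(u)=x+Hu+i\sum_{n\neq0}\frac{a_n}{n}e^{-inu},\tag{3.3}
$$

and similarly for $\bar\ell$, with the same $x$ and $H$. We fix $H=-p^+/\gamma>0$; the other sign is the time reverse. Let $\mathcal S$ be the space of smooth real solutions (3.3).

Every $\rho\in\mathcal S$ describes the same geometry, the Milne cylinder

$$
M:\qquad ds^2=-e^{H(y^++y^-)}dy^+dy^-,\qquad y^\pm=y^0\pm y^1,\qquad y^1\sim y^1+2\pi .\tag{3.4}
$$

Locally $M$ is Minkowski space, with null coordinates $Y^\pm=e^{Hy^\pm}/H$, and the identification is a boost. Define

$$
e^{Hf(u)}=H\int_{-\infty}^u e^{\ell(v)}dv ,\tag{3.5}
$$

and likewise $\bar f$. Then $f(u+2\pi)=f(u)+2\pi$ and $f'e^{Hf}=e^\ell$. So $F(w)=(f(w^+),\bar f(w^-))$ is an isometry from the worldsheet with metric $-e^{2\rho}dw^+dw^-$ onto $M$.

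Our assumptions refer only to $M$.

**(Q1)** The fields $\mathcal O$ of $\mathcal Q$ are tensor fields on $M$. They and their adjoints are operator-valued distributions on a common invariant domain $\mathcal D$ in a Hilbert space, and they commute at spacelike separation.

**(Q2)** They include a hermitian, symmetric, conserved tensor $T_{ab}$.

**(Q3)** Let $k=e^{-Hy^\pm}\partial_\pm$ be a null translation, and let $I$ be a segment of constant $y^0$ and length at most $2\pi$. The charge $q_k(I)=\frac1{2\pi}\int_Idy^1\,T_{0b}k^b$ obeys $i[q_k(I),\mathcal O]=\mathcal L_k\mathcal O$ in the interior of the domain of dependence of $I$. Also, $J=\frac1{2\pi}\oint dy^1\,T_{01}$ obeys $i[J,\mathcal O]=\partial_1\mathcal O$.

As usual, (Q3) is understood with the position of $I$ smeared. These are the ordinary properties of a unitary theory with a stress tensor. The authors of [1] assumed instead that the theory is known for arbitrary position-dependent couplings.

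We first construct a one-form $P$ on $M$, which is the gradient of the Airy stress function of $T$. With $\kappa=2\pi/(1-e^{-2\pi H})$, put

$$
P_\pm(y)=-\frac\kappa{2\pi}\int_0^{2\pi}dv\,e^{-Hv}\,(T_{\pm\pm}+T_{+-})(y^0,y^1\pm v).\tag{3.6}
$$

This is the unique periodic solution of $(\pm\partial_1-H)P_\pm=T_{\pm\pm}+T_{+-}$. Conservation of $T$ reads $\partial_\mp T_{\pm\pm}+(\partial_\pm-H)T_{+-}=0$. It implies that $\pm\partial_1-H$ annihilates $\partial_\mp P_\pm+T_{+-}$, which must then vanish. Hence

$$
\nabla_\pm P_\pm=(\partial_\pm-H)P_\pm=T_{\pm\pm},\qquad \partial_\mp P_\pm=-T_{+-},\qquad \oint P=-\frac{2\pi J}{H}.\tag{3.7}
$$

The last equation follows by integrating (3.6) around the circle. In particular $P$ is closed.

By (3.6), $-P_\pm(y)$ is the charge of the Killing vector

$$
K_\pm(y)\big|_{y'}=\kappa\,e^{-H(y'^\pm-y^\pm)}\,\partial'_\pm,\qquad 0<y'^\pm-y^\pm<2\pi,\tag{3.8}
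$$

on the circle cut open at $y$. So for spacelike separated $y$ and $y'$, (Q3) gives

$$
i[P_\pm(y),\mathcal O(y')]=-\mathcal L_{K_\pm(y)}\mathcal O(y').\tag{3.9}
$$

Conversely, (3.9) implies the first half of (Q3). Indeed, $2\pi q_k(I)$ is the difference of $\pm e^{-Hy^\pm}P_\pm$ between the ends of $I$, and the two ends contribute $\kappa(1-e^{-2\pi H})\mathcal L_k=2\pi\mathcal L_k$.

Next we introduce free chiral fields $\lambda(u)=\sum\lambda_ne^{-inu}$ and $\bar\lambda$, which commute among themselves. We set $a_0=H$ and

$$
[\lambda_m,a_n]=[\bar\lambda_m,\bar a_n]=m\,\delta_{m+n},\qquad \lambda_0=\tfrac12\Big(p+\frac JH\Big),\qquad\bar\lambda_0=\tfrac12\Big(p-\frac JH\Big).\tag{3.10}
$$

Here $[x,p]=i$. The oscillators, $x$ and $p$ all commute with the fields on $M$. It follows that

$$
i[\lambda(u),\ell(v)]=2\pi\delta(u-v)-\tfrac12,\qquad i[\lambda(u),\bar\ell(v)]=\tfrac12,\tag{3.11}
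$$

and similarly for $\bar\lambda$. Our solution is

$$
\boxed{\;\hat{\mathcal O}=F^*\mathcal O,\qquad d\varphi=\lambda(w^+)\,dw^++\bar\lambda(w^-)\,dw^-+F^*P\;}\tag{3.12}
$$

These expressions need no regularization. A smeared field $\hat{\mathcal O}$ is the field $\mathcal O$ smeared with a test function that depends smoothly on $\rho$. By a *function of $\rho$* we mean a finite sum of products of such operators, with coefficients that are smooth on $\mathcal S$. A smeared $\lambda$ is a first-order differential operator on $\mathcal S$. Together they form an associative algebra, in which we now compute. We represent it on a Fock space in §5.

By (3.7), the one-form $d\varphi$ is closed. Its period vanishes, because the $J$ terms in (3.10) cancel $\oint P$. Equations (3.7) and (3.11) give (3.1). So (3.12) solves the field equations, with $X^-$ periodic on the closed string.

## 4. Locality

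Both $F$ and $P$ are nonlocal. We claim that the fields $\rho$, $d\varphi$ and $\hat{\mathcal O}$ nevertheless commute at spacelike separation. For commutators involving $\rho$, and for $[\hat{\mathcal O},\hat{\mathcal O}']$, this is immediate, since $F$ preserves the causal structure. Two cases remain.

First consider $[d\varphi,\hat{\mathcal O}]$. The constants in (3.11) shift $(f,\bar f)$ by $(-1/2H,\,1/2H)$, which moves $y^1$ by $-1/2H$. The $J$ term in $\lambda_0$ cancels this shift. Thus

$$
i[\lambda(u),\hat{\mathcal O}]=\delta_u\hat{\mathcal O},\qquad\text{where}\quad\delta_u\ell(v)=2\pi\delta(u-v),\quad\delta_u\bar\ell=0,\tag{4.1}
$$

and $\delta_u$ acts through $F$. The same holds for $F^*P$, since $i[J,P]=\partial_1P$. Varying (3.5) and summing over the images $u-2\pi n$ gives

$$
\delta_uf(v)=\kappa f'(u)\,e^{-H(f(v)-f(u))},\qquad u<v<u+2\pi .\tag{4.2}
$$

This is $f'(u)$ times the vector field $K_+$. So for spacelike separated $w,w'$, with $y=F(w)$,

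$$
i[\lambda(w^+),\hat{\mathcal O}(w')]=f'(w^+)\,F^*\big(\mathcal L_{K_+(y)}\mathcal O\big)(w').\tag{4.3}
$$

The other term in $\partial_+\varphi$ is $f'(w^+)P_+(y)$. By (3.9), its commutator cancels (4.3). The same argument applies to $\partial_-\varphi$.

Now consider $[d\varphi,d\varphi]$. At spacelike separation, (4.3) shows that $i[\partial_a\varphi(w),\partial_b\varphi(w')]$ is the pullback by $F$ of

$$
Z_{ab}(y,y')=i[P_a(y),P_b(y')]+\big(\mathcal L_{K_a(y)}P\big)_b(y')-\big(\mathcal L_{K_b(y')}P\big)_a(y).\tag{4.4}
$$

Take a covariant derivative at $y'$. The first two terms cancel by (3.9), because $\nabla P$ is the local field (3.7) and $\nabla$ commutes with the Lie derivative along a Killing vector. The third term depends on $y'$ only through the parallel covectors $dY^\pm$, so its derivative vanishes. The same is true at $y$.

Lift $y'$ so that it lies to the right of $y$, within one period. The set of such pairs is connected, so on it $Z=\sum z_{\alpha\beta}\,dY^\alpha\,dY'^\beta$ with constant operators $z_{\alpha\beta}$. Moving both points once around the circle leaves $Z$ unchanged and multiplies $dY^\pm$ by $e^{\pm2\pi H}$. Hence $z_{++}=z_{--}=0$. Antisymmetry of the commutator fixes $z_{-+}$ in terms of $z\equiv z_{+-}$. The only possible violation of locality is therefore

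$$
i[\partial_+\varphi(w),\partial_-\varphi(w')]=z\,E(w,w'),\qquad E(w,w')=e^{\ell(w^+)+\bar\ell(w'^-)}.\tag{4.5}
$$

The operator $z$ commutes with $\hat T$ at any point, since we may evaluate (4.5) at two points spacelike to that one. It therefore commutes with $P$ and $J$. It does not depend on $\rho$, so it commutes with $d\varphi$.

We now show that the Jacobi identity forces $z=0$. Write $\{A,B\}=i[A,B]$. Choose points $\sigma_1<\sigma_2<\sigma_3<\sigma_4<\sigma_1+2\pi$ at $\tau=0$, each smeared over a small neighborhood. Let $U=\partial_+\varphi(\sigma_2)$ and $V=\partial_-\varphi(\sigma_4)$. Since $d\varphi$ has no period, the difference $\Delta=\varphi(\sigma_3)-\varphi(\sigma_1)$ can be written in two ways:

$$
\Delta=\int_{\sigma_1}^{\sigma_3}\!d\sigma\,(\partial_+\varphi-\partial_-\varphi)=-\int_{\sigma_3}^{\sigma_1+2\pi}\!d\sigma\,(\partial_+\varphi-\partial_-\varphi).\tag{4.6}
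$$

The first path avoids $V$ and the second avoids $U$. So (4.5) gives

$$
\{\Delta,V\}=z\int_{\sigma_1}^{\sigma_3}\!d\sigma\,E(\sigma,\sigma_4),\qquad\{\Delta,U\}=-z\int_{\sigma_3}^{\sigma_1+2\pi}\!d\sigma\,E(\sigma_2,\sigma).\tag{4.7}
$$

By (3.11), the bracket of $\partial_+\varphi(\sigma)$ with $E(\sigma',\sigma'')$ is $2\pi\delta(\sigma-\sigma')E$, and that of $\partial_-\varphi(\sigma)$ is $2\pi\delta(\sigma-\sigma'')E$. Writing $E_{24}=E(\sigma_2,\sigma_4)$, we find

$$
\{\Delta,\{U,V\}\}=2\pi zE_{24},\qquad\{U,\{\Delta,V\}\}=2\pi zE_{24},\qquad\{V,\{\Delta,U\}\}=-2\pi zE_{24}.\tag{4.8}
$$

The Jacobi identity says that the first of these equals the second minus the third. Thus $2\pi z=4\pi z$, and $z=0$.

This proves the claim. The Ward identities of $\mathcal Q$ are exactly what makes $X^-$ a local field.

## 5. Virasoro generators

We need a space of states on which normal-ordered products make sense. Let $\mathcal V$ consist of the formal series

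$$
\Psi=\sum_{\mu,\nu}\psi_{\mu\nu}(x)\,\lambda_{-\mu}\,a_{-\nu}|0\rangle .\tag{5.1}
$$

Here $\lambda_{-\mu}$ and $a_{-\nu}$ are monomials in the creation operators of both chiralities, and only finitely many $\mu$ occur. The coefficients are $\mathcal D$-valued functions of $x$, obtained from vectors in $\mathcal D$ by acting with fields whose test functions and coefficients depend smoothly on $x$.

A function of $\rho$ acts on $\mathcal V$ through its Taylor series in the $a_n$ and $\bar a_n$. Each coefficient of the result is a finite sum, because the annihilation operators can only remove the finitely many $\lambda$'s that are present. Taylor expansion respects products and derivatives, so the Fourier modes of the fields (3.12) obey on $\mathcal V$ the commutation relations found above. Since a $\lambda$ contracts only with an $a$, the Fock pairing of two vectors at fixed $x$ is also a finite sum.

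Pulling back the first equation of (3.7) gives $(\partial_+-\ell')(F^*P)_+=\hat T_{++}$. When we insert (3.12) in (3.2), this cancels $\hat T_{++}$ and leaves

$$
T^{\rm tot}_{++}=\;:\!\ell'\lambda\!:-\lambda'-\ell''-\tfrac1{12}.\tag{5.2}
$$

So the total stress tensor is chiral, and it is that of a free linear dilaton. Writing it as $\sum_n(L_n-\frac{26}{24}\delta_{n,0})e^{-inw^+}$, we have

$$
L_n=\sum_m:\!a_m\lambda_{n-m}\!:+\,in\,(a_n+\lambda_n)+\delta_{n,0},\tag{5.3}
$$

and similarly for $\bar L_n$. The zero modes $\lambda_0$ and $\bar\lambda_0$ commute with everything in these expressions, so the usual free field calculation applies. The quadratic term gives the central term $\frac16(m^3-m)$, the linear terms add $2m^3$, and the constant in $L_0$ subtracts $2m$. Therefore

$$
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{26}{12}(m^3-m)\,\delta_{m+n},\qquad[L_m,\bar L_n]=0 .\tag{5.4}
$$

It remains to check that these operators generate conformal transformations of the interacting fields. Let $L[\xi]=\frac1{2\pi}\oint\xi\,T^{\rm tot}_{++}$ for a Fourier mode $\xi(u)$. For any function $G$ of $\rho$,

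$$
i[L[\xi],G]=\frac1{2\pi}\oint du\,(\xi\ell'+\xi')\;i[\lambda(u),G].\tag{5.5}
$$

Normal ordering plays no role here, because $[\lambda,G]$ commutes with the $a_n$. By (4.1), the effect on a pulled-back field is the variation $\delta\ell=\xi\ell'+\xi'$. This gives $\delta e^\ell=(\xi e^\ell)'$, and then (3.5) gives $\delta f=\xi f'$. Also $i[L[\xi],\lambda]=(\xi\lambda+\xi')'$. Altogether,

$$
i[L[\xi],\rho]=\xi\partial_+\rho+\tfrac12\xi',\qquad i[L[\xi],\hat{\mathcal O}]=\mathcal L_{\xi\partial_+}\hat{\mathcal O},\qquad i[L[\xi],d\varphi]=d(\xi\partial_+\varphi+\xi').\tag{5.6}
$$

The null tachyon is thus a local conformal theory with $c=26$. Every tensor field of $\mathcal Q$ becomes a primary field, and for a scalar $\mathcal O$ the operator $e^{2\rho}\hat{\mathcal O}$ has weight $(1,1)$.

## 6. Physical states

Add the conformal ghosts to (5.1), allowing formal series in the $c_{-n}$ and finitely many monomials in the $b_{-n}$. The BRST charge $Q_B$ is nilpotent by (5.4), and it preserves the oscillator levels $N$ and $\bar N$, ghosts included.

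Call the level carried by the $\lambda$ and $b$ oscillators the *depth*. Each term of $Q_B$ has total mode number zero and contains at most one such oscillator. If it creates one of level $k$, its $a$ and $c$ factors must remove at least $k$ units of depth. So $Q_B$ does not increase the depth, and it acts on our space.

The relative complex consists of the states annihilated by $b_0$, $\bar b_0$ and

$$
\{Q_B,b_0\}=\tfrac12(Hp+J)+N,\qquad\{Q_B,\bar b_0\}=\tfrac12(Hp-J)+\bar N .\tag{6.1}
$$

In this section braces denote anticommutators. The component of such a state at levels $(N,\bar N)$ has $p=-(N+\bar N)/H$ and $J=\bar N-N$. These are real numbers. So the pairing at fixed $x$, with the usual ghost zero mode insertion, is independent of $x$, and $Q_B$ is hermitian with respect to it.

We claim that there is no cohomology at nonzero level. The argument is the standard one [15]. Assign degree $+1$ to $a_n,\bar a_n$ and degree $-1$ to $\lambda_n,\bar\lambda_n$, for $n\neq0$. Then $Q_B$ has terms of degree $-1$, $0$ and $1$. Its lowest term, and a homotopy for that term, are

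$$
Q_{-1}=\sum_{n\ne0}(H+in)\,c_{-n}\lambda_n+\cdots,\qquad\Omega=\sum_{n\neq0}\frac{a_{-n}b_n}{H+in}+\cdots,\tag{6.2}
$$

where the dots denote the same expressions with bars. The operator $\Omega$ acts on the relative complex and does not increase the depth. We have

$$
\{Q_{-1},\Omega\}=\sum_{n\neq0}\big(n\,c_{-n}b_n+a_{-n}\lambda_n\big)+\cdots=N+\bar N ,\tag{6.3}
$$

since the ordering constants of the bosons and the ghosts cancel.

Hence $\Sigma=\{Q_B,\Omega\}$ equals $N+\bar N$ plus terms that raise the degree. At fixed level the degree is bounded, so these terms are nilpotent and $\Sigma$ is invertible whenever $N+\bar N>0$. It also commutes with $Q_B$. A closed state $\Psi$ with no component at level zero is then exact:
$$\Psi=Q_B\,\Omega\,\Sigma^{-1}\Psi .$$
The vector $\Omega\Sigma^{-1}\Psi$ has bounded depth, so it lies in the complex.

At level zero there is only one ghost number, so $Q_B$ vanishes there. The conditions (6.1) become $p=J=0$, and the pairing is the inner product of $\mathcal Q$. We conclude that

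$$
H^*_{\rm rel}(Q_B)\;\cong\;\{\psi\in\mathcal D:\ J\psi=0\},\tag{6.4}
$$

isometrically. This is the no-ghost theorem. The operators of $\mathcal Q$ that commute with $J$ also commute with $Q_B$, and they generalize the DDF operators to an arbitrary flow.

We can now read off the motion of the string. The level zero representative evaluates functions of $\rho$ at $a_n=\bar a_n=0$, where $y^0=\tau+x/H$. Then (3.6) and (3.12) give

$$
\Big\langle\oint\frac{d\sigma}{2\pi}\,\partial_\tau\varphi\Big\rangle=-\frac{\mathcal E(y^0)}{H},\qquad\mathcal E=\frac1{2\pi}\oint dy^1\,\langle T_{00}\rangle .\tag{6.5}
$$

As a check, let $\mathcal Q$ be a CFT with weights $h,\bar h$. The Weyl anomaly gives $\mathcal E=h+\bar h-\frac c{12}(1+H^2)$, and $\varphi=\gamma X^-+\frac c{12}\rho$. So (6.5) becomes $\alpha'p^+p^-=h+\bar h-\frac c{12}$, the usual mass shell condition.

A simple example is the dimension-changing wall of [4], in which $\mathcal Q$ contains a free scalar of mass $m$. Its Wick polynomials in a Hadamard state [16] satisfy (Q1)–(Q3). Tune the vacuum energy to zero. If any quantum of the scalar is present at late times, then $\mathcal E$ grows like $me^{Hy^0}$ and the string is swept along with the wall, as found in [4].

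The modes of the scalar on $M$ are Bessel functions [17]. With $\nu=|n|/H$ and argument $me^{Hy^0}/H$, the incoming positive frequency mode is
$$J_{-i\nu}=\tfrac12\Big(e^{\pi\nu}H^{(2)}_{i\nu}+\overline{H^{(2)}_{i\nu}}\Big),$$
and the outgoing one is $H^{(2)}_{i\nu}$. An initially empty pair of modes $\pm n$ therefore stays empty with probability $1-e^{-2\pi\nu}$. By (6.4), these are probabilities for the string itself. A string that arrives with these oscillators unexcited crosses the wall with probability

$$
\mathcal P=\mathcal P_0\prod_{n\ge1}\big(1-e^{-2\pi n/H}\big)=\mathcal P_0\sqrt H\,e^{-\frac\pi{12}(H-1/H)}\prod_{n\geq1}\big(1-e^{-2\pi nH}\big).\tag{6.6}
$$

Here $\mathcal P_0$ is the probability for the zero mode to end in its ground state, which depends on the incoming wave packet. The second form follows from the modular transformation of the Dedekind function. The wall is exponentially opaque for $p^+\gg|\gamma|$.

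## 7. Recovering the flow

Finally, we show that there are no other theories of this type. Let $\lambda^{(0)}$ and $\bar\lambda^{(0)}$ be the fields (3.10) without the $J$ terms, and let $T^{(0)}_{\pm\pm}$ be their stress tensor (5.2). In this section a function of $\rho$ is any smooth family of operators on an invariant domain in a Hilbert space, from a class closed under products and derivatives.

By a *null background* at fixed $H$ we mean a theory with the following properties.

- It contains a hermitian closed one-form $d\varphi$ with zero period, which differs from $\lambda^{(0)}dw^++\bar\lambda^{(0)}dw^-$ by a function of $\rho$.
- It contains hermitian chiral fields $T^{\rm tot}_{\pm\pm}=T^{(0)}_{\pm\pm}+\theta_\pm$, where $\theta_\pm$ are functions of $\rho$. They generate two commuting Virasoro algebras with $c=26$.
- Its matter fields $\hat{\mathcal O}$ are functions of $\rho$.
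- The fields $d\varphi$ and $\hat{\mathcal O}$ commute at spacelike separation, and transform as in (5.6) and its right-moving counterpart.

The stated forms of the fields express their commutators with $\rho$: it is null, it is conjugate to $\varphi$, and it transforms as a Weyl factor. The commutation relations are assumed as identities on $\mathcal S$. No RG equation and no matter stress tensor is assumed.

The operator $\mathsf D=\ell'-\partial_u=-e^\ell\partial_ue^{-\ell}$ is invertible on periodic distributions, because $H\neq0$. Define
$$\lambda=\lambda^{(0)}+\mu,\qquad\mu=\mathsf D^{-1}\theta_+ ,$$
and similarly $\bar\lambda$. Then (3.11), (5.2) and (5.5) hold.

We first show that $\lambda$ is free. In $i[L[\xi],L[\eta]]$, the terms in which $T^{(0)}$ acts on the $\ell'$ in $\theta_+=\mathsf D\mu$ sum to

$$
\frac1{2\pi}\oint\big[\eta(\xi\ell'+\xi')'-\xi(\eta\ell'+\eta')'\big]\mu=\frac1{2\pi}\oint(\eta\xi'-\xi\eta')\,\theta_+ .\tag{7.1}
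$$

Together with $i[T^{(0)},T^{(0)}]$, this is already the full right-hand side of the Virasoro algebra. The remaining terms are the smearing of $\mathsf D_u\mathsf D_v\,i[\lambda(u),\lambda(v)]$, so they must vanish, and hence $[\lambda,\lambda]=0$. In the same way $[\lambda,\bar\lambda]=[\bar\lambda,\bar\lambda]=0$.

It follows that $\hat P=d\varphi-\lambda\,dw^+-\bar\lambda\,dw^-$ is a closed one-form, is a function of $\rho$, and transforms as a tensor. For any such tensor, (5.5) and (5.6) determine $\mathsf D_u[\lambda(u),\hat{\mathcal O}]$. Since $\mathsf D$ is invertible, the commutator itself is determined, and it must be the solution (4.1).

Now push the fields forward to $M$, setting $\mathcal O=F_*\hat{\mathcal O}$ and $P=F_*\hat P$. Subtracting the variation of $F$ from (4.1) leaves

$$
i[\lambda(u),\mathcal O]=\frac1{2H}\partial_1\mathcal O,\qquad i[\bar\lambda(u),\mathcal O]=-\frac1{2H}\partial_1\mathcal O .\tag{7.2}
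$$

So the fields on $M$ commute with all the oscillators, with $x$, and with $p=\lambda_0+\bar\lambda_0$. The operator $J=H(\lambda_0-\bar\lambda_0)$ generates rotations of $M$.

Define $T_{ab}$ from $\nabla_aP_b$ by the first two equations of (3.7). It is symmetric because $P$ is closed, and conserved because $M$ is flat. The vanishing period of $d\varphi$ gives $J=\frac1{2\pi}\oint T_{01}$.

This tensor is local. We have $\hat T_{+-}=-\partial_+\partial_-\varphi$ and $\hat T_{++}=\mathsf D(\lambda-\partial_+\varphi)$. Let $B$ be $d\varphi$ or a matter field. At spacelike separation, $B$ commutes with $\ell'$ and with $\partial_+\varphi$, and $\mathsf D[\lambda,B]=[T^{\rm tot}_{++},B]=0$. So $B$ commutes with $\hat T$ there. We may therefore count $\hat T$ among the matter fields, and the same argument shows that it commutes with itself at spacelike separation.

Lastly, the locality of $d\varphi$ together with (4.3) gives (3.9). We saw in §3 that this implies the first half of (Q3).

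Thus every null background has the form (3.12), with a free null pair and with fields on $M$ that satisfy (Q1)–(Q3). In particular, (3.12) is the only local, conformally covariant operator solution of (2.7) in this class. The matter theory can depend on $X^+$ only through the radius $e^\rho$ of the circle on which it lives, which is the RG dependence proposed in [1].

## 8. Conclusions

At each $p^+\neq0$, null tachyon backgrounds correspond to local quantum field theories with a stress tensor on the Milne cylinder. The proposal of [1] holds as an operator statement, without any expansion. The string has no ghosts, and its propagation through the condensate is the evolution of the flowing theory in an expanding universe.

Three problems remain. String interactions require operators that change $p^+$, and so relate theories on Milne cylinders with different $H$. The superstring requires a superspace version of §4, which we have not worked out. Finally, (6.6) suggests that for a general flow the probability of crossing the wall falls like $\exp[-\frac{\pi}{12}(c_{UV}-c_{IR})H]$ at large $H$. This is only a conjecture, but (6.4) turns it into a definite question about two-dimensional field theory.
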